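\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qbinom}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}
\newcommand{\diam}{\mathrm{diam}}

\title{Kleitman's theorem over vector spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman's theorem of 1966 gives the largest size of a family of sets of diameter at most $d$. Its analogue for subspaces of $\mathbb F_q^n$ was proved by Liao, Liu and Yan for $n=d+1$ and $n>2d$, and then by Lv and Xu for all $n\ge d+1$, together with a description of the extremal families.

We give a short proof of the full theorem, including the cases of equality. The main observation is that each further dimension occurring in the middle of a family at least halves a simple bound on its two boundary layers, and that this saving pays for the new layer. The only result we quote is the Erd\H{o}s--Ko--Rado theorem for $1$-intersecting families of subspaces, which is itself a special case of the theorem.
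\end{abstract}

\section{Introduction}

An isodiametric inequality bounds the size of a set in terms of its diameter. For the Hamming cube, the exact inequality was found by Kleitman in answer to a question of Erd\H{o}s. Throughout the paper we write
\[
d=2t+\varepsilon,\qquad t:=\lfloor d/2\rfloor,\qquad \varepsilon\in\{0,1\}.
\]

\begin{theorem}[Kleitman~\cite{K1966}]\label{thm:Kleitman}
If $n>d\ge0$ and any two members of $\mathcal F\subseteq 2^{[n]}$ differ in at most $d$ elements, then
\[
|\mathcal F|\le\sum_{k=0}^{t}\binom nk+\varepsilon\binom{n-1}{t}.
\]
\end{theorem}

Like the theorems of Erd\H{o}s--Ko--Rado and of Katona, this result has a counterpart for finite vector spaces; see \cite{FW1986,H1975} and \cite{FT2013} for those two. To state it, fix a prime power $q$ and put $V:=\mathbb F_q^n$. Let $\mathcal V$ be the set of subspaces of $V$, and let $\mathcal V(k)$ consist of those of dimension $k$, so that
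\(
|\mathcal V(k)|=\qbinom nk=\prod_{j=0}^{k-1}\frac{q^{n-j}-1}{q^{k-j}-1}.
\)
The distance between $A,B\in\mathcal V$ is
\[
\Delta(A,B):=\dim(A+B)-\dim(A\cap B)=\dim A+\dim B-2\dim(A\cap B),
\]
and $\diam(\mathcal F)$ is the largest distance between two members of $\mathcal F\subseteq\mathcal V$. The \emph{layers} of $\mathcal F$ are the families $\mathcal F(k):=\mathcal F\cap\mathcal V(k)$, and a layer is \emph{full} if it equals $\mathcal V(k)$. We call $\mathcal F$ \emph{split} if, for every $0\le k\le t$, one of $\mathcal F(k)$ and $\mathcal F(n-k)$ is full and the other is empty. A family is \emph{$s$-intersecting} if any two of its members meet in dimension at least $s$. Finally, $\mathcal F^\perp:=\{A^\perp:A\in\mathcal F\}$, where $\perp$ refers to a fixed nondegenerate bilinear form.

Liao, Liu and Yan~\cite{LLY} proved the analogue of Theorem~\ref{thm:Kleitman} when $n=d+1$ or $n>2d$. Lv and Xu~\cite{LX} closed the gap and found all extremal families. Their paper also contains stability results, which we do not consider here.

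\begin{theorem}[Lv and Xu~\cite{LX}]\label{thm:main}
Let $n\ge d+1\ge3$. Every $\mathcal F\subseteq\mathcal V$ with $\diam(\mathcal F)\le d$ satisfies
\begin{equation}\label{eq:main}
|\mathcal F|\le\sum_{k=0}^{t}\qbinom nk+\varepsilon\qbinom{n-1}{t}.
\end{equation}
The bound is attained exactly when, up to replacing $\mathcal F$ by $\mathcal F^\perp$, we are in one of four situations:
\begin{enumerate}
\item[\textup{(1)}] $n=d+1$, $d=2t$, and $\mathcal F$ is split;
\item[\textup{(2)}] $n=d+1$, $d=2t+1$, $\mathcal F$ is split, and $\mathcal F(t+1)$ is a $1$-intersecting family of size $\qbinom{n-1}{t}$;
\item[\textup{(3)}] $n\ge d+2$, $d=2t$, and $\mathcal F=\{A\in\mathcal V:\dim A\le t\}$;
\item[\textup{(4)}] $n\ge d+2$, $d=2t+1$, and for some $X\in\mathcal V(1)$,
\[
\mathcal F=\{A\in\mathcal V:\dim A\le t\}\cup\{A\in\mathcal V(t+1):X\le A\}.
\]
\end{enumerate}
\end{theorem}

The proof in~\cite{LX}, the only one we know of, uses Hsieh's theorem~\cite{H1975}, the Frankl--Wilson theorem on $s$-intersecting families~\cite{FW1986}, and the Wang--Zhang theorem on cross-intersecting families~\cite{WZ2013}. It branches according to the position of the nonempty layers and according to which of $\mathcal F(t)$ and $\mathcal F(n-t)$ is empty. It then compares three numerical constants, tabulated by $q$, $t$ and $n$, and treats two exceptional configurations separately. For $d=2,3$ it refers to a modification of the argument or to a further case analysis in~\cite{LLY}.

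Our purpose is to give a much shorter proof, organized around a single parameter. Call $\mathcal F(k)$ a \emph{middle layer} if $t<k<n-t$, and call $\mathcal F(t)$ and $\mathcal F(n-t)$ the \emph{boundary layers}. The extremal families have exactly $\varepsilon$ nonempty middle layers. If a family has $w\ge1$ more than that, a union bound shows that both boundary layers have density less than $2^{-w}$ (Lemma~\ref{lem:boundary}). One geometric series then shows that the surplus layers cannot make up for this loss; for $d\le3$, the series is replaced by $\frac12+\frac14+\frac14=1$. The argument is the same for all $q$, and it needs neither the Frankl--Wilson theorem nor the Wang--Zhang theorem.

The new step is this use of the number of middle layers. Several other ingredients are borrowed. The comparison of each layer with $\qbinom nt$, the regular graph of complementary pairs, and the remark that all members of $\mathcal F(t)$ must meet any member of large dimension come from~\cite{LLY}. The division into complementary pairs and middle layers for general $n$, and the passage from one full layer to the next in the case of equality, follow~\cite{LX}. In place of the Frankl--Wilson theorem we apply Delsarte's code--anticode bound~\cite{D1973} to the subspace codes of K\"otter and Kschischang~\cite{KK2008}, which are built from Delsarte--Gabidulin codes~\cite{D1978,G1985}. We prove all of these ingredients in the form in which we use them.

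Section~\ref{sec:tools} contains the estimates for middle layers, complementary layers and boundary layers. In Section~\ref{sec:proof} we combine them to prove Theorem~\ref{thm:main}.

\section{Useful tools}\label{sec:tools}

From now on, $n\ge d+1\ge3$ and $\mathcal F\subseteq\mathcal V$ has diameter at most $d$. Put
\[
N:=\qbinom nt,\qquad S:=\qbinom{n-1}{t},\qquad x:=q^{-t}.
\]
We will often use that $\frac{q^a-1}{q^n-1}<q^{a-n}$ for $0\le a<n$. Since $S/N=\frac{q^{n-t}-1}{q^n-1}$, we have
\begin{equation}\label{eq:S}
\tfrac12\,xN<S<xN.
\end{equation}
The map $A\mapsto A^\perp$ sends $\mathcal V(k)$ onto $\mathcal V(n-k)$ and exchanges sums with intersections, so it preserves $\Delta$. Thus $\mathcal F^\perp$ also has diameter at most $d$, and it has as many nonempty middle layers as $\mathcal F$.

\subsection{The size of a middle layer}

We begin with the one result that we use without proof. It is due to Hsieh~\cite{H1975} for $n\ge2k+1$ and to Greene and Kleitman~\cite{GK1978} for $n=2k$; see also~\cite{GN2006}.

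\begin{theorem}[\cite{GK1978,H1975}]\label{thm:EKR}
If $n\ge2k\ge4$, then a $1$-intersecting family $\mathcal A\subseteq\mathcal V(k)$ has at most $\qbinom{n-1}{k-1}$ members. When $n\ge2k+1$, the only such families of this size are $\{A\in\mathcal V(k):X\le A\}$ with $X\in\mathcal V(1)$.
\end{theorem}

Adding to $\mathcal A$ all subspaces of dimension less than $k$ gives a family of diameter at most $2k-1$. So Theorem~\ref{thm:EKR} is a special case of Theorem~\ref{thm:main}, and any proof of the latter must quote it or prove it again.

For $t=1$ we need the classical bound on cliques in Grassmann graphs.

\begin{lemma}[cf.~\cite{BCN1989}]\label{lem:clique}
Let $1\le k<m$, and let $\mathcal A$ be a family of $k$-subspaces of an $m$-dimensional space over $\mathbb F_q$, any two of which are at distance $2$. Then
\(
|\mathcal A|\le\max\bigl\{\qbinom{m-k+1}{1},\qbinom{k+1}{1}\bigr\}.
\)
\end{lemma}

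\begin{proof}[Proof of Lemma~\ref{lem:clique}]
We may assume that $\mathcal A$ has two distinct members $A,B$. It suffices to show that all members contain the $(k-1)$-space $C:=A\cap B$, or all lie in the $(k+1)$-space $D:=A+B$. Suppose that a member $Z$ does not contain $C$. Then $Z\cap A$ and $Z\cap B$ are distinct hyperplanes of $Z$, so $Z\le D$. By the same reasoning, a member $Z'\not\le D$ would contain $C$, and hence satisfy $Z'\cap D=C$. But then $Z'\cap Z=C\cap Z$ would have dimension less than $k-1$, which is impossible.
\end{proof}

The \emph{depth} of a middle layer $\mathcal F(k)$ is the positive integer $\min\{k,n-k\}-t$. At most two middle layers have any given depth, and the next lemma shows that deep layers are small.

\begin{lemma}\label{lem:middle}
A middle layer $\mathcal F(k)$ of depth $i$ satisfies
\[
|\mathcal F(k)|\le S
\qquad\text{and}\qquad
|\mathcal F(k)|<
\begin{cases}
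2^{-i}N,&\text{if }t=1,\\[1mm]
\frac43\,4^{-i}N,&\text{if }t\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Passing to $\mathcal F^\perp$ if necessary, assume that $k=t+i\le n/2$. Distances within a layer are even. So if $t=1$, then Lemma~\ref{lem:clique} gives $|\mathcal F(k)|\le\qbinom{n-i}{1}$, and both bounds follow.

Now let $t\ge2$, so that $x\le\frac14$. Identify $V$ with $U\times K$, where $K:=\mathbb F_{q^{n-k}}$ and $U$ is a $k$-dimensional $\mathbb F_q$-subspace of $K$. Each of the $q^{(n-k)i}$ polynomials
\[
f(z)=c_0z+c_1z^q+\dots+c_{i-1}z^{q^{i-1}},\qquad c_0,\dots,c_{i-1}\in K,
\]
is an $\mathbb F_q$-linear map on $K$, so $\Gamma_f:=\{(u,f(u)):u\in U\}$ belongs to $\mathcal V(k)$. The difference of two distinct such polynomials has at most $q^{i-1}$ roots. Their graphs therefore meet in dimension at most $i-1$, and are at distance at least $2t+2>d$.

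It follows that for each $g\in\mathrm{GL}(V)$, at most one of the subspaces $g\Gamma_f$ lies in $\mathcal F$. If $g$ is uniformly random, then each $g\Gamma_f$ is uniform in $\mathcal V(k)$. Taking expectations gives $q^{(n-k)i}|\mathcal F(k)|\le\qbinom nk$, and so
\[
\frac{|\mathcal F(k)|}{N}
\le q^{-(n-k)i}\prod_{j=1}^{i}\frac{q^{n-k+j}-1}{q^{t+j}-1}
<\prod_{j=1}^{i}\frac{x}{1-xq^{-j}}
<\frac{x^i}{1-x}\le\frac43\,x^i,
\]
where we used $\prod_{j=1}^i(1-xq^{-j})\ge1-x\sum_{j=1}^iq^{-j}>1-x$. This proves the second bound. For $i\ge2$ it also gives $|\mathcal F(k)|<xN/3<S$, by~\eqref{eq:S}. For $i=1$ the layer is $1$-intersecting, since $2k>d$, and Theorem~\ref{thm:EKR} gives $|\mathcal F(k)|\le S$.
\end{proof}

A reader who prefers to quote the Frankl--Wilson theorem, as \cite{LLY,LX} do, can skip both proofs above. That theorem bounds an $i$-intersecting family in $\mathcal V(k)$ by $\qbinom{n-i}{k-i}$ when $n\ge2k$. It gives $|\mathcal F(k)|\le\qbinom{n-i}{t}<x^iN$, which implies Lemma~\ref{lem:middle}.

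\subsection{Complementary layers}

The inequality in the next lemma appears in~\cite{LLY}. Its case of equality is derived in~\cite{LX} from the Wang--Zhang theorem, but it needs only the fact that two subspaces of the same dimension have a common complement.

\begin{lemma}[cf.~\cite{LLY,LX}]\label{lem:pairs}
For $0\le k\le t$ we have $|\mathcal F(k)|+|\mathcal F(n-k)|\le\qbinom nk$. In the case of equality, one of the two layers is full and the other is empty.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Note that $k<n-k$. Join $A\in\mathcal V(k)$ to $B\in\mathcal V(n-k)$ if $V=A\oplus B$. This bipartite graph has $\qbinom nk$ vertices on each side and is regular of degree $q^{k(n-k)}$. The ends of an edge are at distance $n>d$, so at most one of them lies in $\mathcal F$. Counting edges gives the inequality.

If equality holds, then every edge has exactly one end in $\mathcal F$. Hence two $k$-spaces with a common complement are both in $\mathcal F$ or both outside it, and it remains to see that any $A,A'\in\mathcal V(k)$ have a common complement. Take a maximal subspace $C$ meeting both trivially. If $\dim C<n-k$, then $A+C$ and $A'+C$ are proper subspaces. Two proper subspaces cannot cover $V$, and a vector outside both could be added to $C$, contrary to maximality.
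\end{proof}

\subsection{Boundary layers and the number of middle layers}

We come to the key lemma. When many middle dimensions occur in $\mathcal F$, one of them lies far below $n-t$, and few $t$-spaces can meet a subspace of that dimension.

\begin{lemma}\label{lem:boundary}
If $\mathcal F$ has exactly $w+\varepsilon$ nonempty middle layers, where $w\ge1$, then
\[
\max\bigl\{|\mathcal F(t)|,|\mathcal F(n-t)|\bigr\}<\frac{1-x}{q-1}\,q^{-w}N.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $\mathcal F(k)$ be the $w$-th nonempty middle layer from the top. There are $w-1$ such layers above it and $\varepsilon$ below it, so
\[
t+1+\varepsilon\le k\le n-t-w.
\]
Fix $Y\in\mathcal F(k)$. As $t+k>d$, every member of $\mathcal F(t)$ contains one of the $\frac{q^k-1}{q-1}$ one-dimensional subspaces of $Y$. Each of these lies in $\qbinom{n-1}{t-1}=\frac{q^t-1}{q^n-1}N$ members of $\mathcal V(t)$. Hence
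\[
\frac{|\mathcal F(t)|}{N}
\le\frac{q^t-1}{q-1}\cdot\frac{q^k-1}{q^n-1}
<\frac{q^t-1}{q-1}\,q^{-t-w}
=\frac{1-x}{q-1}\,q^{-w}.
\]
Applying this to $\mathcal F^\perp$ gives the same bound for $\mathcal F(n-t)$.
\end{proof}

\section{Counting the middle layers: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We distinguish two cases, according to the number of nonempty middle layers.

\paragraph{Case 1: There are $w+\varepsilon$ nonempty middle layers, with $w\ge1$.}
We show that \eqref{eq:main} holds strictly. Let $\mathcal G$ be the union of the two boundary layers and the $w$ highest nonempty middle layers of $\mathcal F$. By Lemmas~\ref{lem:middle} and~\ref{lem:pairs},
\[
|\mathcal F|\le\sum_{k=0}^{t-1}\qbinom nk+\varepsilon S+|\mathcal G|,
\]
so it suffices to prove that $|\mathcal G|<N$.

Suppose first that $t\ge2$, so that $1-x\ge\frac34$. Let $a_1\ge\dots\ge a_w$ be the sizes of the nonempty middle layers of $\mathcal G$. By Lemma~\ref{lem:middle} and~\eqref{eq:S}, we have $a_1\le S<xN$. Among any $r$ middle layers there is one of depth at least $r/2$, so the same lemma gives
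\[
a_r<\tfrac43\,2^{-r}N<(1-x)\,2^{1-r}N\qquad(2\le r\le w).
\]
By Lemma~\ref{lem:boundary}, the two boundary layers together have fewer than $(1-x)2^{1-w}N$ members. Therefore
\[
|\mathcal G|<xN+(1-x)\left(\sum_{r=2}^{w}2^{1-r}+2^{1-w}\right)N=N.
\]

Suppose now that $t=1$. The dimensions of two members of $\mathcal F$ differ by at most $d=2+\varepsilon$. So $\mathcal F$ has at most $3+\varepsilon$ nonempty layers, and $\mathcal G$ has at most three. By Lemma~\ref{lem:boundary}, each boundary layer has size less than $q^{-w-1}N\le N/4$. By Lemma~\ref{lem:middle}, the layers $\mathcal G(2)$ and $\mathcal G(n-2)$ have size less than $N/2$, and all other middle layers have size less than $N/4$.

If $\mathcal G(2)$ and $\mathcal G(n-2)$ are two different nonempty layers, then $n\ge5$. Also $d=2$, because for $d=3$ the lowest nonempty middle layer was left out of $\mathcal G$. Fix $B\in\mathcal G(n-2)$. Every $A\in\mathcal G(2)$ satisfies $2\dim(A\cap B)\ge n-2\ge3$, so $A\le B$. Lemma~\ref{lem:clique}, applied inside $B$, gives
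\[
|\mathcal G(2)|\le\max\left\{\qbinom{n-3}{1},\qbinom31\right\}\le\qbinom{n-2}{1}<\frac N4.
\]
Thus in any event at most one layer of $\mathcal G$ has size $N/4$ or more, and $|\mathcal G|<\frac N2+\frac N4+\frac N4=N$.

\paragraph{Case 2: There are at most $\varepsilon$ nonempty middle layers.}
Here \eqref{eq:main} follows at once from Lemmas~\ref{lem:middle} and~\ref{lem:pairs}. If equality holds, then $\mathcal F$ is split and, when $\varepsilon=1$, it has a middle layer of size $S$. For $n=d+1$ this gives (1) or~(2), since for odd $d$ the only middle layer is $\mathcal F(t+1)$, which is $1$-intersecting.

Assume that equality holds and $n\ge d+2$. Passing to $\mathcal F^\perp$ if necessary, we may suppose that $\mathcal F(t)$ is full. Let $\mathcal F(k)$ be full for some $1\le k\le t$. For each $B\in\mathcal V(n-k+1)$ there is $A\in\mathcal V(k)$ with $A+B=V$, and then $\Delta(A,B)=n-1>d$. So $\mathcal F(n-k+1)$ is empty, and $\mathcal F(k-1)$ is full because $\mathcal F$ is split. By downward induction, $\mathcal F$ contains every subspace of dimension at most $t$ and none of dimension at least $n-t$.

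A member of a middle layer $\mathcal F(k)$ meets some $t$-space trivially, so $t+k\le d$, that is, $k\le t+\varepsilon$. If $\varepsilon=0$, we obtain~(3). If $\varepsilon=1$, then the middle layer of size $S$ is the $1$-intersecting family $\mathcal F(t+1)$. As $n\ge2(t+1)+1$, Theorem~\ref{thm:EKR} yields~(4).

\medskip
Conversely, the size of each family in (1)--(4) is the right-hand side of~\eqref{eq:main}, and each has diameter at most $d$. Indeed, when $n=d+1$ only complementary subspaces are at distance more than $d$, and the families in (1) and~(2) contain no such pair. In (3) and~(4), either $\Delta(A,B)\le\dim A+\dim B\le d$, or $A$ and $B$ are $(t+1)$-spaces containing $X$ and $\Delta(A,B)\le2t$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
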